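\documentclass[12pt]{article}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dd}{\mathbf{d}}

\title{A single equation for the roto-rate of a nearly-periodic map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burby, Hirvijoki, and Leok stated that every non-resonant nearly-periodic map has a unique roto-rate, the generator of a formal $U(1)$ symmetry. We observe that the two conditions defining a roto-rate are equivalent to a single equation, whose coefficients can be solved for one at a time. Existence and uniqueness then follow together, with no change of variables. The original statement needs a correction: for every Liouville rotation angle we exhibit a Hamiltonian map with no roto-rate and no non-constant formal invariant. We prove uniqueness for all non-resonant angles and existence for all Diophantine angles, which is therefore optimal. At Liouville angles the same recursion produces the roto-rate whenever there is one, and we show that there is one if the map has finitely many harmonics at each order. Short proofs of the accompanying theorems on normalizing transformations and adiabatic invariants are included.
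\end{abstract}

\tableofcontents

\section{Introduction}

A family of diffeomorphisms $F_\gamma$ is nearly periodic when $F_0$ advances every point through the same angle $\theta_0$ along a circle action. Such maps arise by sampling a perturbed oscillator at equally spaced times, and as numerical integrators whose timestep exceeds a fast period. When $\theta_0/2\pi$ is irrational, the orbits of $F_0$ fill out the circles, and one expects the circle symmetry to survive in deformed form to all orders in $\gamma$.

Kruskal \cite{Kruskal} proved the corresponding statement for flows, and called the generator $R$ of the deformed symmetry the roto-rate. Burby, Hirvijoki, and Leok \cite{BHL} carried his theory over to maps. Their fundamental result, Theorem~1 of \cite{BHL}, asserts existence and uniqueness of the roto-rate whenever $\theta_0/2\pi$ is irrational. It underlies their discrete-time adiabatic invariant, their geometric integrators, and the neural networks of \cite{DBT}. The proof constructs a non-unique formal change of variables, defines $R$ in terms of it, and then establishes uniqueness by a separate argument.

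This article gives a simpler proof. A roto-rate must be invariant under $F_\gamma$ and must have a $2\pi$-periodic flow. These are two vector equations for one unknown vector field, and the change of variables in \cite{BHL} is a device for satisfying both. Let $N(R)$ denote the logarithm of the time-$2\pi$ flow of $R$, divided by $2\pi$. We will show in a few lines that the two equations are equivalent to
\[
F_\gamma^*R=R-N(R).
\]
At order $n$ this reads $BR_n=S_n$, where $S_n$ is known from lower orders and $B$ is a fixed Fourier multiplier without zeros. It remains only to divide by $B$. The quantity $N(R)$ is familiar from averaging theory, and Burby and Squire \cite{BS} used it to compute continuous-time roto-rates. Our contribution is the combined equation.

Division by $B$ involves small divisors. The same divisors occur in \cite{BHL}, where irrationality is taken to be enough to control them. It is not, and \emph{the existence statement as printed there is false for every Liouville angle}. We prove the theorem for all remaining irrational angles, namely the Diophantine ones, with no other added hypothesis. At Liouville angles uniqueness persists, and our recursion succeeds for precisely those maps that have a roto-rate.

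Section \ref{background} recalls the definitions. Section \ref{main} contains the proof, followed by its consequences for normalizing transformations and Hamiltonian maps. Section \ref{examples} treats Liouville angles, and Section \ref{discussion} compares the argument with earlier ones. No result of \cite{BHL} is used.

\subsection{Notational conventions}

Smooth means $C^\infty$. Throughout, $M$ is a smooth manifold, not necessarily compact, and $\gamma$ ranges over a vector space $\Gamma$. A \emph{series} is a formal sum $T=T_0+T_1+\cdots$, where $T_n$ is a homogeneous polynomial of degree $n$ in $\gamma$ whose values are smooth tensor fields on $M$, or linear operators on such fields. Smooth $\gamma$-dependent objects are identified with their Taylor series at $\gamma=0$, and the subscript $\gamma$ is usually dropped. In particular $F^*$ is the series of the pullback operator $F_\gamma^*$. For a smooth circle action $\Phi_\theta$, which may have fixed points, we write
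\[
\langle T\rangle=\frac1{2\pi}\int_0^{2\pi}\Phi_\theta^*T\,d\theta .
\]

\section{Nearly-periodic maps and their roto-rates\label{background}}

Apart from the arithmetic terminology and the name ``trial field,'' the following notions are those of \cite{BHL}.

\begin{definition}
A \textbf{nearly-periodic map} is a smooth family of diffeomorphisms $F_\gamma:M\to M$, $\gamma\in\Gamma$, with $F_0=\Phi_{\theta_0}$ for some circle action $\Phi_\theta$ and constant angle $\theta_0$. The generator $R_0$ of the action is the \textbf{limiting roto-rate}. The map and its angle are \textbf{non-resonant} if $\theta_0/2\pi\notin\mathbb{Q}$. A non-resonant angle is \textbf{Diophantine} if there are $c,\tau>0$ with
\[
|e^{ik\theta_0}-1|\geq c\,|k|^{-\tau}\qquad\text{for all integers }k\neq0,
\]
and \textbf{Liouville} otherwise.
\end{definition}

Almost every angle is Diophantine.

\begin{definition}
A \textbf{trial field} is a series of vector fields $R=R_0+R_1+\cdots$ whose constant term is the limiting roto-rate. It is a \textbf{roto-rate} for $F$ if
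\[
F^*R=R\qquad\text{and}\qquad\exp(2\pi\Lie_R)=1.
\]
\end{definition}

Here $\exp(t\Lie_R)T$ has its usual meaning: it is the series $u(t)$ solving $\dot u=\Lie_Ru$, $u(0)=T$. Substituting $u=\Phi_t^*v$ and integrating degree by degree shows that the solution exists and is unique. It is given by $\exp(t\Lie_R)=\Phi_t^*U(t)$, where
\begin{align}
U_0=1,\qquad U_n(t)=\sum_{j=1}^n\int_0^t\Lie_{\Phi_{-s}^*R_j}\,U_{n-j}(s)\,ds.\label{flow}
\end{align}
Uniqueness of solutions gives the usual rules for flows. The operator $\exp(t\Lie_R)$ respects products, contractions, and $\dd$, so it is determined by its action on functions. Conjugating the generator by a pullback conjugates the exponential, and the exponential of a sum of commuting generators is the product of their exponentials. For a generator without constant term, the exponential is the ordinary power series.

\section{The roto-rate equation\label{main}}

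We first measure the failure of a trial field to be periodic.

\begin{lemma}[The drift]\label{drift}
For each trial field $R$ there is a series of vector fields $N(R)$, without constant term, such that $2\pi\Lie_{N(R)}=\log\exp(2\pi\Lie_R)$. Its coefficients have the form
\[
N_n=\langle R_n\rangle+Q_n(R_1,\dots,R_{n-1}).
\]
\end{lemma}

\begin{proof}
The period map $P=\exp(2\pi\Lie_R)=U(2\pi)$ has constant term $1$, so $\log P$ and $P^s=\exp(s\log P)$ are defined by their power series. For functions $f,g$, the identity $P^s(fg)=(P^sf)(P^sg)$ holds for all positive integers $s$. In each degree both sides are polynomial in $s$, so it holds for all real $s$. Differentiating at $s=0$ shows that each coefficient of $\log P$ is a derivation of $C^\infty(M)$, that is, a vector field.

In \eqref{flow} with $t=2\pi$, the term $j=n$ is $2\pi\Lie_{\langle R_n\rangle}$, and the other terms involve only $R_1,\dots,R_{n-1}$. Since $(\log P)_n-P_n$ is a polynomial in $P_1,\dots,P_{n-1}$, the formula for $N_n$ follows.
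\end{proof}

The next lemma is the key step.

\begin{lemma}[The roto-rate equation]\label{key}
A trial field $R$ is a roto-rate for $F$ if and only if
\begin{align}
F^*R=R-N(R).\label{rre}
\end{align}
\end{lemma}

\begin{proof}
Write $P=\exp(2\pi\Lie_R)$ and $N=N(R)$. A roto-rate has $N=0$ and $F^*R=R$, so it satisfies \eqref{rre}. Conversely, assume \eqref{rre}. The operator $\Lie_R$ commutes with $P$, hence with $\log P=2\pi\Lie_N$. Therefore
\[
F^*P\,(F^*)^{-1}=\exp(2\pi\Lie_{F^*R})=\exp(2\pi\Lie_R-2\pi\Lie_N)=PP^{-1}=1.
\]
Thus $P=1$. It follows that $N=0$, and \eqref{rre} becomes $F^*R=R$.
\end{proof}

The constant term of \eqref{rre} is the identity $\Phi_{\theta_0}^*R_0=R_0$. By Lemma \ref{drift}, its term of degree $n\geq1$ is
\begin{align}
BR_n=S_n,\label{recursion}
\end{align}
where
\begin{align}
BT=\Phi_{\theta_0}^*T-T+\langle T\rangle,\qquad
S_n=-\sum_{j=1}^n(F^*)_jR_{n-j}-Q_n(R_1,\dots,R_{n-1}).\label{BS}
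\end{align}
Note that $S_n$ involves only $R_0,\dots,R_{n-1}$.

\begin{theorem}[Existence and uniqueness of the roto-rate]\label{main_thm}
A non-resonant nearly-periodic map has at most one roto-rate, and has one precisely when \eqref{recursion} can be solved at every order. If $\theta_0$ is Diophantine, the roto-rate exists.
\end{theorem}

\begin{proof}
By Lemma \ref{key}, the roto-rates are exactly the solutions of the recursion \eqref{recursion}. It is therefore enough to show that $B$, acting on smooth tensor fields, is injective for non-resonant $\theta_0$ and bijective for Diophantine $\theta_0$. (Its inverse is linear, so it preserves homogeneous polynomial dependence on $\gamma$.)

Let $T^k=\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}\Phi_\theta^*T\,d\theta$ be the harmonics of $T$. Integration by parts in $\theta$ shows that $T^k$ and each of its derivatives decay faster than any power of $|k|$, uniformly on compact sets. We have $T=\sum_kT^k$ and $\Phi_\theta^*T^k=e^{ik\theta}T^k$, and $B$ multiplies the $k$th harmonic by
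\[
b_0=1,\qquad b_k=e^{ik\theta_0}-1\quad(k\neq0).
\]
For non-resonant $\theta_0$ no $b_k$ vanishes, so $B$ is injective. For Diophantine $\theta_0$ the numbers $1/b_k$ grow at most polynomially, so $\sum_kT^k/b_k$ is a smooth preimage of $T$. It is real because $b_{-k}=\overline{b_k}$.
\end{proof}

\begin{remark}
The proof in \cite{BHL} rests on the claim that $1-\Phi_{\theta_0*}$ is invertible on vector fields of mean zero. On those fields $B=\Phi_{\theta_0}^*(1-\Phi_{\theta_0*})$, while $B=1$ on invariant fields. That claim is thus equivalent to invertibility of $B$ on vector fields, and the present proof applies whenever it is true. Proposition \ref{counter} shows that the Diophantine condition cannot be replaced by any weaker condition on the angle.
\end{remark}

\subsection{Normalizing transformations}

This subsection and the next recover Theorems 2--4 of \cite{BHL} for every non-resonant map that has a roto-rate. No further arithmetic condition is needed.

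\begin{theorem}[Existence of normalizing transformations]\label{normal}
If $R$ is a roto-rate, then $R=\exp(\Lie_G)R_0$ for some series of vector fields $G$ without constant term.
\end{theorem}

\begin{proof}
Suppose $G=G_1+\dots+G_{n-1}$ has been chosen so that $R'=\exp(\Lie_G)R_0$ agrees with $R$ below degree $n$. Since $\Lie_{R'}$ is conjugate to $\Lie_{R_0}$ by $\exp(\Lie_G)$, we have $N(R')=0=N(R)$. By Lemma \ref{drift}, $Y=R_n-R'_n$ has mean zero. Adding $G_n=-\sum_{k\neq0}Y^k/(ik)$ to $G$ changes $R'_n$ by $[G_n,R_0]=Y$ and leaves lower degrees alone. The claim follows by induction.
\end{proof}

\subsection{Maps with Hamiltonian structure}

\begin{definition}
Let $\Omega_\gamma$ be a smooth family of closed $2$-forms on $M$. A nearly-periodic map is \textbf{presymplectic} if $F_\gamma^*\Omega_\gamma=\Omega_\gamma$. It is \textbf{Hamiltonian} if $F_\gamma$ is the time-one map of a smooth vector field $Y_{t,\gamma}$ with $\iota_{Y_{t,\gamma}}\Omega_\gamma=\dd H_{t,\gamma}$ for a smooth function $H_{t,\gamma}$.
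\end{definition}

Hamiltonian maps are presymplectic by Cartan's formula.

\begin{theorem}[The roto-rate preserves invariant tensors]\label{tensors}
Let $F$ be non-resonant with roto-rate $R$. Every series of tensor fields with $F^*T=T$ satisfies $\Lie_RT=0$. In particular, $\Lie_R\Omega=0$ if $F$ is presymplectic.
\end{theorem}

\begin{proof}
The series $\alpha=\Lie_RT$ satisfies $F^*\alpha=\alpha$ and
\[
\int_0^{2\pi}\exp(t\Lie_R)\,\alpha\,dt=\exp(2\pi\Lie_R)T-T=0.
\]
A lowest non-zero coefficient $\alpha_n$ would therefore satisfy $\Phi_{\theta_0}^*\alpha_n=\alpha_n$ and $\langle\alpha_n\rangle=0$. Then $B\alpha_n=0$, contradicting injectivity of $B$.
\end{proof}

Let $\ell_m$ denote the loop $\theta\mapsto\Phi_\theta(m)$, $0\leq\theta\leq2\pi$.

\begin{theorem}[The adiabatic invariant]\label{adiabatic}
Let $F$ be non-resonant and presymplectic with roto-rate $R$, and suppose $\Omega=-\dd\vartheta$ for a smooth family of $1$-forms $\vartheta$. There is a series of $1$-forms $\Theta$ with $\Omega=-\dd\Theta$ and $\Lie_R\Theta=0$ such that $\mu=\iota_R\Theta$ satisfies
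\begin{align}
(F^*\mu-\mu)(m)=\frac1{2\pi}\oint_{\ell_m}(F^*\vartheta-\vartheta).\label{flux}
\end{align}
In particular, $F^*\mu=\mu$ in each of the following cases:
\begin{itemize}
\item[(1)] $F$ is Hamiltonian;
\item[(2)] $M$ is connected and some $\ell_m$ is contractible, as happens when $R_0$ has a zero.
\end{itemize}
\end{theorem}

\begin{proof}
The operator $\mathcal{A}=\frac1{2\pi}\int_0^{2\pi}\exp(t\Lie_R)\,dt$ commutes with $\dd$, $\iota_R$, and $F^*$, and satisfies $\Lie_R\mathcal{A}=0$. Following \cite{BHL}, set $\Theta=\mathcal{A}\vartheta$. Then $\Lie_R\Theta=0$, and $-\dd\Theta=\mathcal{A}\Omega=\Omega$ by Theorem \ref{tensors}.

The form $\sigma=F^*\vartheta-\vartheta$ is closed. With $K=\exp(\Lie_G)$ from Theorem \ref{normal},
\[
F^*\mu-\mu=\mathcal{A}\,\iota_R\sigma=K\langle\iota_{R_0}K^{-1}\sigma\rangle .
\]
For any $1$-form $\beta$ we have $\langle\iota_{R_0}\beta\rangle(m)=\frac1{2\pi}\oint_{\ell_m}\beta$. Cartan's formula shows that $K^{-1}\sigma-\sigma$ is exact, so $K^{-1}$ may be dropped. Stokes' theorem shows that $\oint_{\ell_m}\sigma$ is locally constant in $m$, so $K$ may be dropped as well. This proves \eqref{flux}, and case (2) follows. In case (1), if $\mathcal{F}_t$ is the flow of $Y_t$, then
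\[
\sigma=\int_0^1\mathcal{F}_t^*\Lie_{Y_t}\vartheta\,dt=\dd\int_0^1\mathcal{F}_t^*(\iota_{Y_t}\vartheta-H_t)\,dt
\]
is exact, and the right side of \eqref{flux} vanishes.
\end{proof}

For finite-dimensional $\Gamma$, Borel's lemma realizes $\Theta$ as the Taylor series of a smooth family of $1$-forms.

\section{Examples\label{examples}}

\subsection{A Hamiltonian map without a roto-rate}

The following example uses the classical construction of a smooth function that is not a continuous coboundary over a Liouville rotation; compare \cite{Furstenberg,KH}.

\begin{proposition}\label{counter}
For each Liouville angle $\theta_0$ there is a Hamiltonian nearly-periodic map of the cylinder with angle $\theta_0$ that has no roto-rate. Every series of functions invariant under this map has constant coefficients.
\end{proposition}

\begin{proof}
Since $\theta_0$ is Liouville, there are integers $0<k_1<k_2<\cdots$ with $0<|b_{k_j}|\leq k_j^{-j}$, where $b_k=e^{ik\theta_0}-1$. The function
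\[
f(\zeta)=2\,\mathrm{Re}\sum_{j\geq1}b_{k_j}e^{ik_j\zeta}
\]
is then smooth, with mean zero. On $M=S^1\times\mathbb{R}$, with $\Omega=d\zeta\wedge dI$ and $\Gamma=\mathbb{R}$, set
\[
F_\gamma(\zeta,I)=(\zeta+\theta_0,\;I+\gamma f(\zeta)).
\]
This is a nearly-periodic map with $R_0=\partial_\zeta$. It is the time-one map of $Y_t=\theta_0\,\partial_\zeta+\gamma f(\zeta-t\theta_0)\,\partial_I$, which is Hamiltonian because $f$ has mean zero.

Suppose $R=\partial_\zeta+\gamma X+O(\gamma^2)$ satisfies $F^*R=R$. Since $F^*\partial_\zeta=\partial_\zeta-\gamma f'\partial_I$, the $I$-component $u$ of $X$ obeys
\[
u(\zeta+\theta_0,I)-u(\zeta,I)=f'(\zeta).
\]
The $k_j$th Fourier coefficient of $u(\cdot,I)$ is therefore $ik_j$. These numbers are unbounded, which is impossible for continuous $u$.

Now suppose $\nu=\nu_0+\gamma\nu_1+\cdots$ is an invariant series of functions. Non-resonance forces $\nu_0=\nu_0(I)$, and at first order
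\[
\nu_1(\zeta+\theta_0,I)-\nu_1(\zeta,I)=-\nu_0'(I)f(\zeta).
\]
The $k_j$th Fourier coefficient of $\nu_1(\cdot,I)$ equals $-\nu_0'(I)$ for every $j$. It must tend to zero, so $\nu_0$ is constant. Repeating the argument with $(\nu-\nu_0)/\gamma$ shows that all coefficients are constant.
\end{proof}

Another choice of circle action does not help. The image of any admissible action is the closure of the iterates of $F_0$, so its generator is a non-zero constant multiple of $\partial_\zeta$.

\subsection{Maps with finitely many harmonics}

For many maps of practical interest, only finitely many divisors occur at each order.

\begin{definition}
A nearly-periodic map has \textbf{finitely many harmonics} if each coefficient of $\Phi_\theta^*F^*\Phi_{-\theta}^*$, as an operator on vector fields, is a trigonometric polynomial in $\theta$.
\end{definition}

\begin{proposition}\label{finite}
A non-resonant nearly-periodic map with finitely many harmonics has a unique roto-rate.
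\end{proposition}

\begin{proof}
Assume inductively that $\Phi_\theta^*R_j$ is a trigonometric polynomial in $\theta$ for $j<n$. Since $\Phi_\theta^*N(R)=N(\Phi_\theta^*R)$ for every trial field, \eqref{BS} gives
\[
\Phi_\theta^*S_n=-\sum_{j=1}^n(\Phi_\theta^*F^*\Phi_{-\theta}^*)_j\,\Phi_\theta^*R_{n-j}-Q_n(\Phi_\theta^*R_1,\dots,\Phi_\theta^*R_{n-1}).
\]
By its construction from \eqref{flow}, $Q_n$ is a finite sum of multilinear expressions in its arguments, so this is again a trigonometric polynomial. Hence $R_n=\sum_kS_n^k/b_k$ is a finite sum. It solves \eqref{recursion} and continues the induction.
\end{proof}

For instance, let $\Phi_\theta$ rotate a pair of Cartesian coordinates $(q,p)$ and fix the remaining coordinates. Suppose the Taylor coefficients of $F_\gamma$ are polynomial in $(q,p)$. Each coefficient of $F^*$ is then $\Phi_{\theta_0}^*$ composed with a differential operator whose coefficients are polynomial in $(q,p)$, so $F$ has finitely many harmonics. The integrator for hidden-variable gravity in Section 4.1 of \cite{BHL} has this form. It therefore has a roto-rate at every non-resonant angle, as its authors intended.

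\section{Discussion\label{discussion}}

The proof of Theorem \ref{main_thm} consists of a formal logarithm, the one-line computation in Lemma \ref{key}, and a division of Fourier coefficients. The proof in \cite{BHL}, the only earlier one for maps that we know of, takes a conjugating transformation as its unknown. It encodes both the map and the transformation by $\Gamma^*$-valued vector fields, differentiates the conjugated invariance condition in $\gamma$, solves the result, and rebuilds the transformation through time-ordered exponentials. Uniqueness takes two more steps: an induction showing that any two roto-rates commute, and a comparison of their period maps. None of these steps is needed here. Because the unknown is the roto-rate itself, the recursion that constructs it also shows that it is unique.

The closest antecedent of our method is in continuous time. Omohundro \cite{Omohundro} showed that the roto-rate can be computed without changing coordinates, and Burby and Squire \cite{BS} improved his algorithm by expressing periodicity through the logarithm of the period map. They impose periodicity and invariance separately. The resulting system is overdetermined, and they obtain its solvability to all orders from Kruskal's transformations. Equation \eqref{rre} is not overdetermined, which is why it yields an existence proof.

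Other ingredients are also classical. The logarithm in Lemma \ref{drift} is the formal embedding of a near-identity map in a flow, associated with Takens \cite{Takens}. The splitting of $R$ into the commuting parts $R-N(R)$ and $N(R)$, the first of them periodic, is known from stroboscopic averaging \cite{CMS,CCL}. Adding a term to make an equation solvable, and proving afterwards that the term vanishes, is in the spirit of Moser's modifying terms \cite{Moser}. The treatment of the divisors $b_k$ is standard \cite{KH}. Recently, Gelfreich and Vieiro \cite{GV} developed a different averaging method for maps that also avoids coordinate changes. It is based on interpolation of orbits and gives quantitative estimates for near-identity maps and near resonant fixed points.

Two questions are left open by this work.
\begin{enumerate}
\item For analytic maps with Diophantine angle, can exponentially long conservation of $\mu$ be proved by estimating \eqref{recursion} directly?
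\item At a Liouville angle the formal invariant may fail to exist. Over what times is its leading term still approximately conserved, in terms of the continued fraction of $\theta_0/2\pi$?
\end{enumerate}

\end{document}
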